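\documentclass[12pt,letterpaper]{amsart}
\usepackage[textwidth=6in,textheight=8.75in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\ddc}{dd^c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\adj}{adj}

\title{Nonspectral G\aa rding Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

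\begin{document}

\begin{abstract}
Fang and Ma proved that a spectral G\aa rding elliptic equation on a
compact K\"ahler manifold is smoothly solvable exactly when the given
class contains an admissible form. They left open the case in which the
coefficients are general closed forms. We prove the criterion for such
equations in every degree $2\le d\le n$, assuming that the leading
coefficient is a power of a K\"ahler form and that the equation is
nondegenerate on complex subspaces. The result contains the spectral
theorem. In degrees $n$ and $n-1$ it applies to a dense set of all ideal
G\aa rding equations with positive leading coefficient.

We also show that the criterion is false in general. In every sufficiently
large dimension, a flat torus carries an ideal G\aa rding equation with
smooth coefficients, a strict first gap and an admissible representative,
but with no smooth admissible solution.
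\end{abstract}
\maketitle

\section{Introduction}

This paper concerns elliptic equations on a compact K\"ahler manifold that
are polynomial in an unknown $(1,1)$-form and have closed differential
forms as coefficients. If the coefficients are multiples of the powers of
one K\"ahler form, the equation involves only eigenvalues and is called
\emph{spectral}. Fang and Ma \cite[Theorem~1.1]{FM} showed that a spectral
G\aa rding equation is solvable as soon as the class contains an admissible
form. They pose the case of form-valued coefficients as an open problem
\cite[Section~1.6]{FM}.

We prove their criterion for a large class of nonspectral equations, and
we disprove it for the class of all ideal G\aa rding equations. The two
results are separated by a pointwise condition on the restrictions of the
equation to complex subspaces of the tangent space.

\subsection{Equations with form coefficients and the main theorem}

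Fix a compact connected K\"ahler manifold $(X^n,\chi)$, an integer
$2\le d\le n$, and a form $\Lambda=\sum_{k=n-d}^n\Lambda^{[k]}$ whose
components $\Lambda^{[k]}$ are smooth closed real $(k,k)$-forms. Given a
smooth closed real $(1,1)$-form $\omega_0$, we consider
\begin{equation}\label{equation}
 (\Lambda\wedge e^{\omega})^{[n]}=0,\qquad \omega=\omega_0+\ddc u .
\end{equation}
A necessary condition for solvability is
\begin{equation}\label{compat}
 \int_X(\Lambda\wedge e^{\omega_0})^{[n]}=0 .
\end{equation}

Write $A_\omega=\chi^{-1}\omega$, and let $A|_H$ denote the compression of
a Hermitian endomorphism $A$ to a complex subspace $H\subset T_xX$. For
$\dim H=m$, define a polynomial $P_{x,H}$ by
\[
 (\Lambda\wedge e^\omega)^{[m]}\big|_H
 =P_{x,H}(A_\omega|_H)\,\frac{\chi^m}{m!}\Big|_H .
\]
With $P_x=P_{x,T_xX}$, equation \eqref{equation} reads $P_x(A_\omega)=0$.
We call $\omega$ \emph{admissible} if
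\[
 P_{x,H}(A_\omega|_H)>0\qquad
 \text{for all $x\in X$ and all $H$ with $1\le\codim H\le d-1$.}
\]

The notion of an \emph{ideal G\aa rding elliptic operator} $P$, with its
convex G\aa rding component $\C_P\subset\{P>0\}$, is recalled in
Definition~\ref{def:ideal}. We call such an operator \emph{nondegenerate}
if, at every point of $\partial\C_P$, its differential is positive definite
and, when $\deg P\ge2$, its Hessian is negative definite on the kernel of
the differential. Our hypotheses are as follows.

\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} Every $P_x$ is an ideal G\aa rding elliptic operator.
\item\label{A2} $\Lambda^{[n-d]}$ is a positive constant multiple of
$\chi^{n-d}$.
\item\label{A3} There is an integer $0\le l\le d-1$ such that
$\Lambda^{[k]}$ is a constant multiple of $\chi^k$ for $k<n-l$, and
$P_{x,H}$ is nondegenerate whenever $\codim H\le l$.
\end{enumerate}

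By Lemma~\ref{lem:gap}, $P_{x,H}$ is nondegenerate whenever it has a
\emph{strict first gap}, meaning that $P_{x,H}+\eps$ is ideal for some
$\eps>0$.

\begin{theorem}\label{main}
Assume \ref{A1}--\ref{A3} and \eqref{compat}. Then \eqref{equation} has a
smooth admissible solution if and only if $[\omega_0]$ contains a smooth
admissible form. The admissible solution $\omega$ is unique.
\end{theorem}

The case $l=0$ is \cite[Theorem~1.1]{FM}. Indeed, the root condition there
gives a strict first gap, and the two notions of admissibility agree: for
a spectral equation, $P_{x,H}(A|_H)$ is a convex combination of its values
on the subspaces spanned by eigenvectors of $A$, and these values are the
partial derivatives of $P_x$ in the eigenvalues.

For $l=d-1$, no coefficient other than the leading one has to be spectral,
and no sign is prescribed. Hypothesis \ref{A2} is automatic for an ideal
equation of degree $n$. For $d=n-1$ it only asks that $\Lambda^{[1]}$ be
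positive, since we may then take $\chi=\Lambda^{[1]}$.

\subsection{Two classes of equations}

For $(k,k)$-forms, we write $\rho\ge\rho'$ if $\rho-\rho'$ is strongly
positive. The first corollary concerns equations of Hessian quotient type.

\begin{corollary}\label{cor:quotient}
Let $1\le k\le d$, and let $\rho=\sum_{j=k}^d\rho^{[j]}$ be smooth and
closed, with all $\rho^{[j]}\ge0$ and $\rho^{[k]}\ge c\chi^k$ for some
$c>0$. Then Theorem~\ref{main} applies to
$\Lambda=\chi^{n-d}\wedge(1-\rho)$. In particular, it applies to
\[
 \omega^d\wedge\chi^{n-d}
 =\omega^{d-k}\wedge\theta_1\wedge\dots\wedge\theta_k\wedge\chi^{n-d}
\]
for arbitrary K\"ahler forms $\theta_1,\dots,\theta_k$.
\end{corollary}

For $d=n$ this is contained in \cite{FMForms}, and for $d<n$ with spectral
$\rho$ in \cite{FM}. The second corollary shows that \ref{A3} can always
be achieved by an arbitrarily small change of the coefficients.

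\begin{corollary}\label{cor:dense}
Let $\Lambda$ satisfy \ref{A1} and \ref{A2}. If
$\rho=\sum_{j=1}^d\rho^{[j]}$ is smooth and closed, and
$\rho^{[j]}\ge c\chi^j$ for all $j$ and some $c>0$, then
$\Lambda\wedge(1-\rho)$ satisfies \ref{A1}--\ref{A3}. Hence, for
$d\in\{n-1,n\}$, Theorem~\ref{main} applies to a $C^\infty$-dense set of
the ideal G\aa rding equations with positive leading coefficient.
\end{corollary}

\subsection{Failure of the unrestricted criterion}

The standing assumptions on the coefficients in \cite[Section~5]{FM} are
\ref{A1}, a strict first gap for $P_x$ itself, and a condition on the
leading coefficient that follows from \ref{A2}. One would like the
criterion to hold under these assumptions alone. It does not.

\begin{theorem}\label{counter}
For every sufficiently large $n$, there are a flat torus $(X^n,\chi)$, a
smooth closed $(32,32)$-form $\rho\ge0$, a smooth function $f>0$ and a
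K\"ahler form $\omega_0$ such that the equation
\begin{equation}\label{badequation}
 \frac{\omega^n}{n!}=\rho\wedge\frac{\omega^{n-32}}{(n-32)!}
 +f\,\frac{\chi^n}{n!},\qquad\omega\in[\omega_0],
\end{equation}
has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P_x+\eps$ is an ideal G\aa rding elliptic operator for all $x\in X$
and $0\le\eps\le\min f$.
\item $\omega_0$ is admissible, and \eqref{compat} holds.
\item There is no admissible solution with a $C^2$ potential.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{main} becomes false if nondegeneracy is required only
for $H=T_xX$. Also, the bound $\rho^{[k]}\ge c\chi^k$ cannot be dropped
from Corollary~\ref{cor:quotient}, even when $\rho^{[d]}\ge c\chi^d$.
By (b), all the strict intersection inequalities on subvarieties hold for
\eqref{badequation}. So the numerical criterion
\cite[Corollary~1.2]{FM} does not extend to all ideal G\aa rding equations
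either.

\subsection{History}

The model for these results is Yau's solution of the Calabi conjecture
\cite{Yau}. The complex Hessian equation was solved through the
second-order estimate of Hou--Ma--Wu \cite{HMW} and the Liouville theorem
of Dinew--Ko{\l}odziej \cite{DK}. Song--Weinkove \cite{SW} characterized
solvability of the $J$-equation by a cone condition, and Guan \cite{Guan}
and Sz\'ekelyhidi \cite{Sz} developed subsolution conditions for general
concave symmetric operators.

Lin \cite{Lin} solved the spectral G\aa rding equations of degree $n$.
Fang--Ma \cite{FM} treated all degrees, using their theory of ideal
G\aa rding polynomials \cite{Ideal} and the operators introduced with Wu
in \cite{FMW}. Numerical criteria in the spectral case are due to
Chen--Nie--Xu \cite{CNX} and Fu--Li--Zhang--Zhang \cite{FLZZ}.

The closest nonspectral result is that of Fang--Ma \cite{FMForms}. It
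gives analytic and numerical criteria in degree $n$ when the lower
coefficients have a sign and satisfy a uniform positivity condition.
Delloque \cite{Del} has begun a program on \eqref{equation} aimed at a
common generalization of \cite{FMForms} and \cite{FLZZ}. Its first part
solves real Hessian equations on Riemannian manifolds under an assumption
called almost spectrality. Proposition~\ref{key} below plays a similar
role for \eqref{equation}; we derive it from \ref{A1}--\ref{A3}.

Theorem~\ref{counter} was suggested by the anisotropic examples of Wang
\cite{Wang} and Pli\'s \cite{Plis} for Monge--Amp\`ere equations whose
density has zeros. In \eqref{badequation} the density $f$ is positive, and
the degeneracy lies in an intermediate coefficient.

\subsection{Method of proof}

We use the continuity path of \cite{FM}. The new ingredient is a pointwise
inequality, Proposition~\ref{key}. It says that the equation is concave,
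up to a small error, jointly in the matrix and in the nonspectral
coefficients. We prove it by inverting the matrix, which turns the
behavior at infinity into the behavior of the restrictions $P_{x,H}$.

The $L^\infty$ estimate follows the method of B{\l}ocki \cite{Bl} and
Sz\'ekelyhidi \cite{Sz}. For the gradient we adapt an argument of
Guo--Song \cite{GS}, who use stability to compare a solution with a fixed
nearby solution. In our setting the linearized coefficients do not commute
with $A_\omega$, and Proposition~\ref{key} bounds the commutator. For the
second-order estimate we use the largest eigenvalue of the real Hessian,
as in Chu--Tosatti--Weinkove \cite{CTW}, and differentiate the equation in
a rotating unitary frame. Differentiating along rotations goes back to
Caffarelli--Nirenberg--Spruck \cite{CNS}. Here the rotation is not a
symmetry, but it changes only the coefficients controlled by
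Proposition~\ref{key}.

For Theorem~\ref{counter}, a shooting argument produces a weighted
homogeneous solution on $\mathbb C^n$ with an isolated singularity. We
glue it into a torus and exclude smooth solutions by the maximum principle.

\subsection{Open problems}

We do not know whether, for $2\le d\le n-2$, hypothesis \ref{A2} can be
relaxed to the positivity and Hodge--Riemann condition of
\cite[Section~5]{FM} when all restrictions are nondegenerate. A general
leading coefficient makes the error in Proposition~\ref{key} as large as
the main term. We also do not prove a numerical criterion under
\ref{A1}--\ref{A3}, and we have not tried to minimize the dimension in
Theorem~\ref{counter}.

\subsection{Organization}

Section~\ref{sec:prelim} contains the algebraic background, and
Section~\ref{sec:key} the pointwise inequality. Theorem~\ref{main} is
proved in Section~\ref{sec:estimates}, and Theorem~\ref{counter} in
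Section~\ref{sec:counter}. Section~\ref{sec:examples} proves the
corollaries and gives a further example.

\section{Preliminaries}\label{sec:prelim}

Let $\M_j$ be the space of real-valued polynomials on Hermitian
$n\times n$ matrices that are linear combinations of minors of size at
most $j$. In a unitary frame, $P_x\in\M_d$. The space $\M_j$ is preserved
by translation and by unitary conjugation, differentiation maps it to
$\M_{j-1}$, and its elements are affine along rank-one directions. We fix
a norm on it.

We write $\partial_BF=\partial F[B]$ for a directional derivative and
identify $\partial F(A)$ with a Hermitian matrix by the trace pairing. Let
$v_1,\dots,v_r$ be the rank-one projections given by an orthonormal basis
of $H^\perp$. For $F\in\M_n$, the derivative
$\partial_{v_1}\cdots\partial_{v_r}F(A)$ depends only on $A|_H$, and we
denote it by $F_H(A|_H)$. It is the coefficient of $s^r$ in
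$F(A+s\sum v_i)$, and $(P_x)_H=P_{x,H}$. Finally, $\sigma_j$ is the $j$th
elementary symmetric function of the eigenvalues, and $(\lambda|i)$ is the
vector $\lambda$ with its $i$th entry deleted.

\subsection{Ideal G\aa rding elliptic operators}

The following is \cite[Definition~2.4]{FM} in recursive form.

\begin{definition}\label{def:ideal}
A nonnegative constant is an \emph{ideal G\aa rding elliptic operator}, or
\emph{ideal} for short, and its component is the whole space. A
nonconstant polynomial $P$ is ideal if $\{P>0\}$ has a convex connected
component $\C_P$ such that, for every $D\ge0$, we have
$\C_P+D\subset\C_P$, the derivative $\partial_DP$ is ideal, and
$\C_P\subset\C_{\partial_DP}$.
\end{definition}

A univariate polynomial $p$ of degree $m$ has a \emph{monotone root
sequence} if the largest real roots $r_j$ of $p^{(j)}$ exist and satisfy
$r_0\ge\dots\ge r_{m-1}$. If $P$ is ideal, the nesting of the components
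shows that $s\mapsto P(sI)$ has this property. We use one result from the
spectral theory, which is the converse
\cite[Theorem~2.2 and Lemma~2.7]{FM}.

\begin{theorem}\label{polarization}
Let $G=\sum_{j=0}^ma_j\sigma_j$ with $1\le m\le n$ and $a_m>0$. If
$s\mapsto G(sI)$ has a monotone root sequence, then $G$ is ideal.
\end{theorem}

Monotonicity below refers to the usual order on Hermitian matrices. The
next lemma is the rank-one case of the quotient concavity in \cite{Ideal}.

\begin{lemma}\label{lem:quotient}
Let $Q\in\M_n$ be ideal, and let $v$ be a rank-one projection with
$\partial_vQ\not\equiv0$. Then $\C_Q=\C_{\partial_vQ}\cap\{Q>0\}$, and
$Q/\partial_vQ$ is concave and nondecreasing on $\C_{\partial_vQ}$.
\end{lemma}

\begin{proof}
The polynomial $\partial_vQ$ is constant along $v$. So its component is a
union of lines parallel to $v$, and $q=Q/\partial_vQ$ satisfies
$q(A+tv)=q(A)+t$. Hence $\C_{\partial_vQ}\cap\{q>0\}$ is connected. It
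contains $\C_Q$, so it equals $\C_Q$. It follows that
$q(A)=\sup\{t:A-tv\in\C_Q\}$, which is concave and nondecreasing.
\end{proof}

Replacing $\Lambda$ by $\Lambda\wedge\theta$, for a $(1,1)$-form $\theta$,
differentiates $P_x$ in the direction $A_\theta$. The next lemma therefore
describes multiplication by $1-\rho$ with $\rho\ge0$.

\begin{lemma}\label{lem:subtract}
Let $Q\in\M_n$ be nonzero and ideal, and let $\mathcal D$ be a finite sum
of nonempty products of derivatives in semipositive directions. Then
$\mathcal DQ/Q$ is a sum of positive, log-convex, nonincreasing functions
on $\C_Q$. Moreover, $(1-\mathcal D)Q$ is ideal, with component
$\Omega=\C_Q\cap\{\mathcal DQ<Q\}$.
\end{lemma}

\begin{proof}
Expand each direction into rank-one projections. By
Lemma~\ref{lem:quotient}, every nonzero term of $\mathcal DQ/Q$ is a
product of reciprocals of positive, concave, nondecreasing functions.
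These functions tend to infinity along $A+sI$. This proves the first
assertion and shows that $\Omega$ is nonempty, convex and invariant under
semipositive increments. Since $(1-\mathcal D)Q\le0$ on $\partial\C_Q$,
the set $\Omega$ is a component of $\{(1-\mathcal D)Q>0\}$.

Let $D\ge0$ with $\partial_DQ\not\equiv0$. By induction on the degree,
$\partial_D(1-\mathcal D)Q=(1-\mathcal D)\partial_DQ$ is ideal. On
$\Omega$ it is at least $(1-\mathcal DQ/Q)\,\partial_DQ>0$, so its
component contains $\Omega$.
\end{proof}

\subsection{Restrictions and nondegeneracy}

In this subsection, $P\in\M_d$ is ideal, $1\le d\le n$, and the part of
$P$ of degree $d$ is $a\sigma_d$ with $a>0$. If $\codim H=r\le d$, then
$P_H$ is ideal with leading part $a\sigma_{d-r}$, and compression maps
$\C_P$ into $\C_{P_H}$. A matrix $A$ lies in $\C_P$ if and only if
$P(A+sI)>0$ for all $s\ge0$. By Taylor's formula,
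\begin{equation}\label{closure}
 \overline{\C_P}=\{A:\partial_I^jP(A)\ge0\text{ for }0\le j\le d\}.
\end{equation}

By Lemma~\ref{lem:quotient} and induction, $A$ is admissible if and only
if $A|_H\in\C_{P_H}$ for all hyperplanes $H$. Thus an admissible zero of
$P$ lies on $\partial\C_P$. Conversely, if $P$ is nondegenerate, every
point of $\partial\C_P$ is admissible.

\begin{lemma}\label{lem:gap}
For every $b>0$, the polynomial $P-b$ is ideal and nondegenerate, with
component $\C_P\cap\{P>b\}$.
\end{lemma}

\begin{proof}
Choose a flag $\mathbb C^n=H_0\supset\dots\supset H_d$ with
$\codim H_i=i$. On $\C_P$ we have $P=aq_1\cdots q_d$, where the functions
$q_i=P_{H_{i-1}}/P_{H_i}$ are positive and concave. Hence
\[
 -\partial^2\log P[B,B]\ge\frac{(\partial_Bq_d)^2}{q_d^2}
 =\frac{\bigl(\tr B|_{H_{d-1}}\bigr)^2}{q_d^2}.
\]
If $d\ge2$ and $B\ne0$, some flag makes the last expression positive. So
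$\log P$ is concave, with negative definite Hessian when $d\ge2$.
Therefore $\C_P\cap\{P>b\}$ is convex and $P-b$ is ideal. The boundary of
this set lies inside $\C_P$, where $\partial P>0$, and
$\partial^2P=P\,\partial^2\log P$ on $\ker\partial P$.
\end{proof}

In particular, if $r_0>r_1$ in Theorem~\ref{polarization}, then $G+\eps$
is ideal for small $\eps>0$, and so $G$ is nondegenerate.

\section{Concavity under variation of the coefficients}\label{sec:key}

Fix $0\le l\le d-1$ and constants $a_{l+1},\dots,a_d$ with $a_d>0$. Let
\[
 \mathcal P\subset\sum_{j>l}a_j\sigma_j+\M_l
\]
be a compact set of ideal operators, invariant under unitary conjugation,
such that $P_H$ is nondegenerate for $P\in\mathcal P$ and
$\codim H\le l$. For $P\in\mathcal P$ and $A\in\partial\C_P$, put
\[
 \Xi=\partial P(A)>0,\qquad\Theta=\partial^2P(A),\qquad
 \T=\tr\Xi,\qquad|B|_\Xi^2=\tr(\Xi B^2).
\]

\begin{proposition}\label{key}
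The following hold uniformly for $P\in\mathcal P$, $A\in\partial\C_P$ and
$R\in\M_l$ with $\|R\|\le1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|R(A)|\le C\T$.
\item For every $\eps>0$ there is $C_\eps$ such that, whenever $B$ is
Hermitian and $\Xi[B]+R(A)=0$,
\[
 \Theta[B,B]+2\partial R(A)[B]\le C_\eps\T+\eps\sqrt\T\,|B|_\Xi .
\]
\end{enumerate}
\end{proposition}

The proof uses inversion. Given $c\in\mathbb R$ and $F\in\M_n$, set
\[
 \widehat F(N)=\det N\cdot F(N^{-1}-cI).
\]
By Jacobi's formula for the minors of an inverse, $F\mapsto\widehat F$ is
a linear map of $\M_n$ to itself. If $N\ge0$ has range $H$, then
\begin{equation}\label{inv0}
 \widehat F(N)=\widehat{F_H}(N|_H),
\end{equation}
as one sees by adding $s$ times the projection onto $H^\perp$ and letting
$s\downarrow0$. Now let $N=(A+cI)^{-1}>0$. If $F(A)=0$, the chain rule gives
\begin{equation}\label{inv1}
 \det N\cdot\partial F(A)[B]=-\partial\widehat F(N)[NBN].
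\end{equation}
If also $\partial F(A)[B]=0$, then
\begin{equation}\label{inv2}
 \det N\cdot\partial^2F(A)[B,B]
 =\partial^2\widehat F(N)[NBN,NBN]+2\partial\widehat F(N)[NBNBN].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{key}]
It suffices to show that every sequence of data $(P,A,R,B)$ has a
subsequence along which (i) holds, and (ii) holds with $o(1)$ in place of
$\eps$ and a fixed constant in place of $C_\eps$. We suppress the index
and pass to subsequences freely. Thus $P\to P^\infty\in\mathcal P$, and
$A$ is diagonal with entries $\lambda_1\ge\dots\ge\lambda_n$.

In each case below we first prove (i), for all $R$. Granting it, choose a
rank-one projection $v$ with $\Xi[v]\ge\T/n$, and put
\[
 \beta=\frac{R(A)}{\Xi[v]}=O(1),\qquad B_0=B+\beta v,\qquad
 R^\sharp=R-\beta\,\partial_vP\in\M_{d-1}.
\]
Then $R^\sharp(A)=0$ and $\Xi[B_0]=0$, so $\Theta[B_0,B_0]\le0$. We have
$\Theta[v,v]=0$, $\partial_vR(A)=O(\T)$ and
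$|B_0|_\Xi\le|B|_\Xi+C\sqrt\T$. Hence (ii) reduces to
\begin{equation}\label{goal}
 \Theta[B_0,B_0]+2\partial R^\sharp(A)[B_0]
 \le C\T+o(1)\sqrt\T\,|B_0|_\Xi .
\end{equation}

Put $\nu=\max\{1,-\lambda_n\}$. Then
\begin{equation}\label{lambdad}
 \lambda_d\le C\nu .
\end{equation}
Indeed, if $\lambda_d/\nu\to\infty$, then
$P(A)\ge(a_d-o(1))\lambda_1\cdots\lambda_d>0$.

\smallskip
\emph{Case 1: $\nu$ and $\lambda_{l+1}$ are bounded.}
Fix $c$ with $A+cI\ge I$. Then $N=(A+cI)^{-1}$ tends to a matrix
$N_\infty$ whose range $H$ has codimension $r\le l$, and $A|_H\to A'$.
Write $N'=N_\infty|_H$. By \eqref{closure} and \eqref{inv0}, $A'$ lies on
the boundary of the component of $P^\infty_H$. Put
$E=-\partial\widehat P(N)$. By \eqref{inv1},
\begin{equation}\label{XiE}
 \Xi=(\det N)^{-1}NEN,
\end{equation}
so $E$ has a limit $E_\infty\ge0$.

We claim that $E_\infty>0$. Its compression to $H$ is positive, by
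\eqref{inv0}, \eqref{inv1} and the nondegeneracy of $P_H^\infty$. Suppose
that $\zeta^*E_\infty\zeta=0$ for some $\zeta\notin H$. Then
$\widehat{P^\infty}$ vanishes at $N''=N_\infty+\zeta\zeta^*$, whose range
is $H'=H+\mathbb C\zeta$. The matrix $A''=(N''|_{H'})^{-1}-cI$ is
therefore a zero of $P^\infty_{H'}$, and the Schur complement formula
gives $A''|_H=A'$. Let $w$ be the projection onto $H'\cap H^\perp$. Then
\[
 P^\infty_{H'}(A''+tw+sI)=P^\infty_{H'}(A''+sI)+tP^\infty_H(A'+sI).
\]
This vanishes at $s=0$. Since $\partial_IP_H^\infty(A')>0$, it is positive
for one large $t$ and all small $s>0$. By Lemma~\ref{lem:quotient},
$A''+tw$ lies on the boundary of the component of $P^\infty_{H'}$. But the
derivative there in the direction $w$ is $P^\infty_H(A')=0$. This
contradicts nondegeneracy and proves the claim.

Since $N_\infty\ne0$, formula \eqref{XiE} now gives
\[
 \T\asymp(\det N)^{-1},\qquad|B|_\Xi^2\asymp\T\,|NB|^2 .
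\]
As $R(A)=\widehat R(N)/\det N$, we obtain (i). For \eqref{goal} it is
enough to prove
\begin{equation}\label{goal1}
 |\partial R^\sharp(A)[B_0]|
 \le C\sqrt{\T\,|\Theta[B_0,B_0]|}+o(1)\sqrt\T\,|B_0|_\Xi .
\end{equation}
By homogeneity, assume $|NB_0|=1$. The entries of $B_0$ with at least one
index greater than $r$ are then bounded. Hence $B_0|_H\to B'$ and
$NB_0N\to0\oplus N'B'N'$. Let $F$ be the limit of $R^\sharp$. By
\eqref{inv0} and \eqref{inv1},
\[
 \partial P_H^\infty(A')[B']=0,\qquad
 \det N\cdot\partial R^\sharp(A)[B_0]\longrightarrow
 \det N'\cdot\partial F_H(A')[B'] .
\]
If this limit is zero, \eqref{goal1} follows. Otherwise $B'\ne0$ and
$F_H\in\M_{d-r-1}$ is nonconstant, so $\deg P_H^\infty\ge2$. In the last
term of \eqref{inv2} for $P$, replace the middle factor $N$ by the smaller
matrix $0\oplus N|_H$. This can only increase the right side, because
$E>0$. Passing to the limit, we get
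\[
 \limsup\,\det N\cdot\Theta[B_0,B_0]
 \le\det N'\cdot\partial^2P_H^\infty(A')[B',B']<0,
\]
and \eqref{goal1} follows again.

\smallskip
\emph{Case 2: $\nu\to\infty$.}
Apply inversion, with $c=2$, to the matrix $A/\nu$ and the polynomial
$\nu^{-d}P(\nu\,\cdot)$, which tends to $a_d\sigma_d$. Define $N,E,H,r$ as
before. By \eqref{lambdad}, $m=d-r\ge1$. Let $\lambda'$ be the vector of
eigenvalues of $\lim A|_H/\nu$. One of its entries is $-1$. By
\eqref{closure} and \eqref{inv0}, $\sigma_j(\lambda')\ge0$ for $j<m$ and
$\sigma_m(\lambda')=0$.

The matrix $E_\infty\ge0$ is diagonal, by unitary invariance. By
\eqref{inv0}, its entries are positive multiples of
$-\sigma_{m+1}(\lambda')$ for $i\le r$, and of $\sigma_{m-1}(\lambda'|i)$
for $i>r$. Recall that if two consecutive elementary symmetric functions
of a real vector vanish, then so do all later ones. If an entry of
$E_\infty$ were zero, this fact, applied to $\lambda'$ or to
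$(\lambda'|i)$, would give $\sigma_j(\lambda')=0$ for all $j\ge m$. Then
$\prod_i(1+\lambda_i')=\sum_j\sigma_j(\lambda')\ge1$, which is false.
Thus $E_\infty>0$, and
\[
 \T\asymp\nu^{d-1}(\det N)^{-1},\qquad|B|_\Xi^2\asymp\T\,|NB|^2 .
\]
The polynomials $\nu^{1-d}R(\nu\,\cdot)$ and
$\nu^{1-d}R^\sharp(\nu\,\cdot)$ have bounded coefficients. This gives (i)
and, by \eqref{inv1},
$|\partial R^\sharp(A)[B_0]|\le C\nu^{-1}\sqrt\T\,|B_0|_\Xi$. So
\eqref{goal} holds.

\smallskip
\emph{Case 3: $\nu$ is bounded and $\lambda_{l+1}\to\infty$.}
We compare $P$ with a spectral operator. For $\codim H=l$ we have
$P_H=\sum_{j>l}a_j\sigma_{j-l}+c(P,H)$, where $c(P,H)$ is a constant. Let
$c_0$ be its maximum over $\mathcal P$ and all such $H$. At a maximizing
pair, the largest root of $s\mapsto P_H(sI)$ is simple, by nondegeneracy.
So the root sequence stays monotone after adding a small $\delta>0$. Put
$a_l=c_0+\delta$. Choose $a_{l-1},\dots,a_0$ in turn, each sufficiently
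negative, so that $G=\sum_{j=0}^da_j\sigma_j$ has a monotone root sequence
on the diagonal. By Theorem~\ref{polarization}, $G$ is ideal.

Suppose that $Y\in\overline{\C_G}$ and $Y\le A$. The trace of $Y$ on
subspaces of codimension $d-1$ is bounded below, and $\lambda_d(Y)\le C$
by \eqref{lambdad}. Hence we can fix $c$ such that $Y+cI\ge I$ for all
such $Y$, and also for $Y=A$. In any unitary frame, the part of degree $l$
of $G-P\in\M_l$, restricted to diagonal matrices, has coefficients
$a_l-c(P,H)\ge\delta$. Therefore
\begin{equation}\label{GP}
 (G-P)(Y)\ge\tfrac\delta2\,\sigma_l(Y+cI)
\end{equation}
whenever $Y+cI\ge I$ and $Y$ has $l$ sufficiently large eigenvalues. Put
\[
 y_i=\lambda_i+c,\qquad\Pi=y_1\cdots y_l,\qquad\mu=y_{l+1},\qquad
 m_i=\max\{y_i,\mu\}.
\]
Applying \eqref{GP} on the ray $A+sI$, $s\ge0$, where $P\ge0$, we find
that $A\in\C_G$ and $G(A)\ge\delta\Pi/2$.

Let $\zeta$ be a unit vector, and let $Y=A-t\zeta\zeta^*$, $t>0$, be the
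point where the ray in the direction $-\zeta\zeta^*$ leaves $\C_G$. Since
$Y+cI>0$, we have $1/t\ge\sum_i|\zeta_i|^2/y_i$. By interlacing,
\eqref{GP} applies to $Y$. Also $(G-P)(Y)=t\,\Xi[\zeta\zeta^*]$. Hence
\[
 \frac2\delta\,\Xi[\zeta\zeta^*]
 \ge\frac{\sigma_l(y)}t-\sum_i\sigma_{l-1}(y|i)|\zeta_i|^2
 \ge\sum_i\frac{\sigma_l(y|i)}{y_i}|\zeta_i|^2
 \ge\Pi\mu\sum_i\frac{|\zeta_i|^2}{m_i^2},
\]
where $\sigma_{-1}=0$. Set $\|B\|_*^2=\sum_{i,j}|B_{ij}|^2/(m_im_j)$.
Since $y_n$ is bounded, the last two lower bounds give, respectively,
\begin{equation}\label{case3}
 \Pi\le C\T,\qquad\Pi\mu\,\|B\|_*^2\le C|B|_\Xi^2 .
\end{equation}

If $\|B\|_*\le1$, the entries of $A+B$ are $O(\sqrt{m_im_j})$, so its
minors of size at most $l$ are $O(\Pi)$. Consequently, for $F\in\M_l$,
\begin{equation}\label{minors}
 |\partial_B^jF(A)|\le C\|F\|\,\Pi\,\|B\|_*^j\qquad(j=0,1,2).
\end{equation}
With \eqref{case3}, this proves (i). The concavity of $\log G$, together
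with \eqref{minors} for $G-P$, gives
\[
 \Theta[B_1,B_1]\le C\,\Xi[B_1]^2/\Pi+C\Pi\|B_1\|_*^2
\]
for every Hermitian $B_1$. Take $B_1=\theta B_0-\beta v$ with
$\theta=(1+\|B_0\|_*)^{-1}$. Then $\Xi[B_1]=-R(A)=O(\Pi)$ and
$\|B_1\|_*\le C$. Since $\theta\le1$ and $\Theta[B_0,B_0]\le0$,
\[
 \theta\bigl(\Theta[B_0,B_0]-2\beta\Theta[v,B_0]\bigr)
 \le\Theta[B_1,B_1]\le C\Pi .
\]
Using \eqref{minors} for $R$, we see that the left side of \eqref{goal}
is at most $C\Pi(1+\|B_0\|_*)$. By \eqref{case3}, this is at most
$C\T+C\mu^{-1/2}\sqrt\T\,|B_0|_\Xi$, and $\mu\to\infty$.
\end{proof}

We record two consequences of part (i):
\begin{equation}\label{commutator}
 \T\ge C^{-1},\qquad|\Xi A-A\Xi|\le C\T .
\end{equation}
For the first, take $R$ constant. For the second, take
$R(Y)=\partial P(Y)[MY-YM]$ with $M$ skew-Hermitian. This polynomial lies
in $\M_l$, because the $\sigma_j$ are invariant under conjugation.

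\section{A priori estimates and solvability}\label{sec:estimates}

Assume the hypotheses of Theorem~\ref{main}, and let
$\underline\omega\in[\omega_0]$ be admissible. Put
$\underline A_t=A_{\underline\omega}+tI$, and let $b(t)$ be the mean value
of $P_x(\underline A_t)$ on $X$. Then $b(0)=0$ by \eqref{compat}, and
$b'(t)>0$ for $t\ge0$ by admissibility. As in \cite[Section~4]{FM}, we
look for admissible solutions of
\begin{equation}\label{path}
 P_x(A)=b(t),\qquad A=\underline A_t+\chi^{-1}\ddc u,\qquad\sup_Xu=0 .
\end{equation}
Fix $t_1>0$. In this section, constants are uniform over the smooth
admissible solutions with $0\le t\le t_1$. By Lemma~\ref{lem:gap},
Section~\ref{sec:key} applies to the family of operators $P_x-b(t)$,
written in all unitary frames. Since $\chi$ is parallel, the covariant
derivatives of $P_x$ in $x$ lie in $\M_l$.

Let $\LL\phi=\Xi[\chi^{-1}\ddc\phi]$ be the linearization at $u$, and let
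$\xi$ be the least eigenvalue of $\Xi$. By compactness there is
$\varrho>0$ such that $\underline A_t-\varrho I$ is admissible. Since
$P_x$ is affine along rank-one directions, there is then $L$ such that
$\underline A_t-\varrho I+Lv\in\C_{P_x-b(t)}$ for every rank-one
projection $v$. This convex set lies on one side of its tangent plane at
$A$. Choosing $v$ with $\Xi[v]=\xi$, we obtain a form of Guan's inequality
\cite{Guan,Sz,Del}:
\begin{equation}\label{subsolution}
 -\LL u=\Xi[\underline A_t-A]\ge\varrho\T-L\xi .
\end{equation}

\subsection{The \texorpdfstring{$L^\infty$}{L-infinity} estimate and stability}

\begin{lemma}\label{lem:abp}
If $\phi$ is smooth and $-\LL\phi\ge\frac\varrho2\T-L\xi$, then
$\inf_X\phi\ge-C(1+\|\phi\|_{L^1})$.
\end{lemma}

\begin{proof}
In a unit coordinate ball centered at a minimum of $\phi$, put
$\psi=\phi+\eps|z|^2$ with $\eps$ small and fixed. Let $\Sigma$ be the set
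of points where $|D\psi|<\eps/2$ and the graph of $\psi$ lies above its
tangent plane. The Alexandrov--Bakelman--Pucci inequality gives
$\int_\Sigma\det D^2\psi\ge c_n\eps^{2n}$; see \cite[Section~3]{Sz}. On
$\Sigma$ we have $D^2\psi\ge0$, and hence
$Q=\chi^{-1}\ddc\phi+\frac\varrho2I\ge0$. Therefore
$\xi\tr Q\le\Xi[Q]\le L\xi$. So $D^2\psi$ is bounded on $\Sigma$, and
$|\Sigma|\ge C^{-1}$. Since $\phi\le\inf_X\phi+\eps$ on $\Sigma$, the
lemma follows.
\end{proof}

The second estimate below is the analogue of the stability estimate in
\cite[Section~2]{GS}.

\begin{proposition}\label{C0}
The solutions of \eqref{path} form a precompact subset of $C^0(X)$. If $u$
and $v$ are solutions with parameters $t$ and $s$, then
\begin{equation}\label{stability}
 \LL(v-u)\ge-C|t-s|\,\T,\qquad
 \|u-v\|_{L^\infty}\le C\bigl(|t-s|+\|u-v\|_{L^1}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The inequality $\partial_I^{d-1}P_x(A)\ge0$ gives $\Delta_\chi u\ge-C$. By
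Green's formula, the solutions are precompact in $L^1$. By
\eqref{subsolution} and Lemma~\ref{lem:abp}, they are uniformly bounded.

Let $A_v$ be the matrix of $v$ in \eqref{path}. By \eqref{closure} and
\eqref{commutator}, $P_x(A_v+\tau I)\ge b(s)+\tau/C$ for $\tau\ge0$. Thus
$A_v+C|t-s|I$ lies in the closure of $\C_{P_x-b(t)}$, and convexity gives
the first estimate. For $\eps>C|t-s|$, Lemma~\ref{lem:abp} then applies to
$\phi=u+\frac\varrho{2\eps}(u-v)$ and yields
$\inf_X(u-v)\ge-C(\eps+\|u-v\|_{L^1})$. Exchanging $u$ and $v$ proves the
second estimate, and precompactness in $C^0$ follows.
\end{proof}

\subsection{The gradient estimate}

From now on we use the Riemannian metric and the Levi-Civita connection of
$\chi$. Hermitian endomorphisms are the symmetric endomorphisms commuting
with $J$. Split $S=\nabla^2u$ into its $J$-linear part $S^+$ and its
$J$-antilinear part $S^-$, and normalize $\ddc$ so that
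$A=\underline A_t+S^+$.

At a given point, choose real vectors $e_a$ with
$\sum_ae_a\otimes e_a=\Xi/2$. Then $\LL\phi=\sum_a\nabla^2\phi(e_a,e_a)$
and $\sum_a|e_a|^2=\T$. For vectors $Y,Y'$ and real endomorphisms $B,B'$,
put
\[
 \langle Y,Y'\rangle_\Xi=\tfrac12\langle\Xi Y,Y'\rangle,\qquad
 \langle B,B'\rangle_\Xi=\sum_a\langle Be_a,B'e_a\rangle .
\]
This extends the norm of Section~\ref{sec:key}. For any orthonormal basis
$(V_i)$ we have $|B|_\Xi^2=\sum_i|B^tV_i|_\Xi^2$. Also $|JY|_\Xi=|Y|_\Xi$,
and $J$-linear endomorphisms are orthogonal to $J$-antilinear ones.
Differentiating \eqref{path} once and using Proposition~\ref{key}(i), we get
\begin{equation}\label{bochner}
 \LL|\nabla u|^2\ge2|S|_\Xi^2-C(1+|\nabla u|^2)\T .
\end{equation}

\begin{proposition}\label{C1}
The solutions of \eqref{path} satisfy $|\nabla u|\le C$.
\end{proposition}

\begin{proof}
We follow the comparison method of \cite[Section~3]{GS}. Let $K\ge1$ be a
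uniform constant, fixed below, and suppose that $\sup|\nabla u|\to\infty$
along a sequence of solutions. By Proposition~\ref{C0}, we may pass to a
subsequence and fix one member $v$ so that, for every later member $u$,
\[
 w=v-u\quad\text{satisfies}\quad
 |w|\le\frac1{16K},\qquad\LL w\ge-\frac\T{2K}.
\]
Put $\psi=-Ku+Kw+8K^2w^2$ and $a=K+16K^2w\in[0,2K]$. Then
\begin{equation}\label{psi}
 \nabla\psi=(K+a)\nabla w-K\nabla v,\qquad
 \LL\psi\ge(K\varrho-1)\T-KL\xi+16K^2|\nabla w|_\Xi^2 .
\end{equation}

Let $p=|\nabla u|^2$, and work at a maximum point of $pe^\psi$. There
$p\to\infty$ along the sequence. The vectors $Y^\pm=2S^\pm\nabla u/p$
satisfy $Y^++Y^-=-\nabla\psi$. Taking an orthonormal basis that contains
the directions of $\nabla u$ and $J\nabla u$, we see that
$2|S^-|_\Xi^2\ge p|Y^-|_\Xi^2$. By \eqref{bochner},
\begin{align*}
 \LL\log p
 &\ge\frac2p|S^+|_\Xi^2+|Y^+|_\Xi^2
   +2\langle Y^+,\nabla\psi\rangle_\Xi-C\T\\
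 &\ge\frac2p|S^+|_\Xi^2-9K^2|\nabla w|_\Xi^2
   -\frac{4K}p\langle S^+\nabla u,\nabla v\rangle_\Xi-C\T,
\end{align*}
where $C$ does not depend on $K$ or $v$. The commutator bound
\eqref{commutator} lets us move $S^+$ onto $\nabla v$:
\[
 |\langle S^+\nabla u,\nabla v\rangle_\Xi|
 \le|\nabla v|\bigl(|S^+|_\Xi|\nabla u|_\Xi+C\sqrt p\,\T\bigr).
\]
Moreover, $|\nabla u|_\Xi\le|\nabla w|_\Xi+|\nabla v|\sqrt\T$. Since $K$
and $v$ are fixed, for large $p$ we obtain
\[
 \frac{4K}p|\langle S^+\nabla u,\nabla v\rangle_\Xi|
 \le\frac1p|S^+|_\Xi^2+K^2|\nabla w|_\Xi^2+\T .
\]
Together with \eqref{psi}, this gives
\[
 0\ge\LL(\log p+\psi)
 \ge(K\varrho-C)\T+\bigl(3K^2|\nabla w|^2-KL\bigr)\xi .
\]
Fix $K$ at the outset with $K\varrho\ge C$. Then $|\nabla w|$ is bounded at
the maximum point, which contradicts $p\to\infty$.
\end{proof}

\subsection{The second-order estimate}

\begin{proposition}\label{C2}
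The solutions of \eqref{path} satisfy $|\nabla^2u|\le C$.
\end{proposition}

\begin{proof}
Let $\lambda$ be the largest eigenvalue of $S$. Since $\tr S\ge-C$, we
have $|S|\le C\lambda$ where $\lambda\ge1$. Put
$\Phi=-\frac14\log(1+\sup|\nabla u|^2-|\nabla u|^2)$. By \eqref{bochner}
and Proposition~\ref{C1}, there is $c>0$ with
\begin{equation}\label{Phi}
 \LL\Phi\ge c|S|_\Xi^2+4|\nabla\Phi|_\Xi^2-C\T .
\end{equation}
Let $x_0$ be a maximum point of $\lambda e^{\Phi-Ku}$. It suffices to bound
$\lambda$ there, and we assume $\lambda\ge1$. The constants $K\ge1$ and
$\eps\in(0,1)$ will be chosen at the end; subscripts record dependence on
them.

Let $V$ be a unit eigenvector for $\lambda$ at $x_0$, and put
$Z=\nabla_VS$. Given a real endomorphism $T$ with range in $V^\perp$,
extend $V$ so that $\nabla V=T$ at $x_0$, and set
$\phi=\langle SV,V\rangle/|V|^2$. Then $\log\phi+\Phi-Ku$ has a local
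maximum at $x_0$. Commuting covariant derivatives, we find at $x_0$ that
\begin{equation}\label{critical}
 Y:=\nabla\log\phi=K\nabla u-\nabla\Phi,\qquad ZV=\lambda Y+O(1),
\end{equation}
and
\begin{equation}\label{Lphi}
 \LL\phi\ge\Xi[\nabla^2_{V,V}A]+4\langle Z,T\rangle_\Xi
 +2\langle(S-\lambda)T,T\rangle_\Xi-C\lambda\T-C\sqrt\T\,|T|_\Xi .
\end{equation}

We estimate the first term in a rotating frame. Let $Y_0$ be the component
of $K\nabla u$ orthogonal to $V$ and $JV$, and define
\[
 2Me=\langle V,e\rangle Y_0+\langle JV,e\rangle JY_0
 -\langle Y_0,e\rangle V-\langle JY_0,e\rangle JV .
\]
Then $M$ is skew-Hermitian, $|M|\le C_K$, and
\begin{equation}\label{M}
 M^tV=-\tfrac12Y_0,\qquad
 2|M|_\Xi^2=|Y_0|_\Xi^2+|Y_0|^2|V|_\Xi^2 .
\end{equation}
Write the equation as $P_s(A(s))=b(t)$ in a parallel unitary frame along
the geodesic with initial velocity $V$. Put
\[
 \widetilde A(s)=e^{-sM}A(s)e^{sM},\qquad
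 \widetilde P_s(\,\cdot\,)=P_s(e^{sM}\,\cdot\,e^{-sM}).
\]
The first two derivatives $R_1,R_2$ of $\widetilde P_s$ at $s=0$ lie in
$\M_l$ and have norm at most $C_K$. Differentiating
$\widetilde P_s(\widetilde A(s))=b(t)$ at $s=0$ gives
\[
 \Xi[\widetilde A']+R_1(A)=0,\qquad
 \Xi[\widetilde A'']+\Theta[\widetilde A',\widetilde A']
 +2\partial R_1(A)[\widetilde A']+R_2(A)=0 .
\]
Proposition~\ref{key}, applied after dividing $(\widetilde A',R_1)$ by
$C_K$, yields
\[
 \Xi[\widetilde A'']\ge-C_{K,\eps}\T-\eps\sqrt\T\,|\widetilde A'|_\Xi .
\]
Here $\widetilde A'=A'+[A,M]$ and
$\widetilde A''=A''+2[A',M]+[[A,M],M]$, where $A'=Z^++O(1)$ and
$A''=\nabla^2_{V,V}A$. For Hermitian $B$ we have
$\Xi\bigl[[B,M]\bigr]=2\langle B,M\rangle_\Xi$. Since antilinear parts are
orthogonal to $M$,
\begin{align*}
 \Xi\bigl[[A',M]\bigr]&\le2\langle Z,M\rangle_\Xi+C_K\T,\\
 \Xi\bigl[[[A,M],M]\bigr]
 &=2\langle AM,M\rangle_\Xi-2\langle MA,M\rangle_\Xi\\
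 &\le2\langle SM,M\rangle_\Xi+C_K\sqrt\T\,|S|_\Xi+C_K\T .
\end{align*}
Also $|\widetilde A'|_\Xi\le|Z|_\Xi+C_K\lambda\sqrt\T$. Therefore
\begin{equation}\label{rotated}
 \Xi[\nabla^2_{V,V}A]\ge-4\langle Z,M\rangle_\Xi
 -2\langle SM,M\rangle_\Xi-\eps\sqrt\T\,|Z|_\Xi-\mathcal E,
\end{equation}
where $\mathcal E$ stands for any quantity of the form
\[
 \mathcal E=(C\lambda+\eps C_K\lambda+C_{K,\eps})\T+C_K\sqrt\T\,|S|_\Xi .
\]

Let $M^\perp$ and $Z^\perp$ denote $M$ and $Z$ followed by the projection
onto $V^\perp$. Choose
\[
 T=M^\perp+\eps\sqrt\T\,Z^\perp/|Z^\perp|_\Xi ,
\]
omitting the second summand if $Z^\perp=0$. By \eqref{M} and
$(S-\lambda)V=0$,
\begin{align*}
 4\langle Z,T-M\rangle_\Xi
 &=2\langle ZV,Y_0\rangle_\Xi+4\eps\sqrt\T\,|Z^\perp|_\Xi,\\
 2\langle(S-\lambda)T,T\rangle_\Xi-2\langle SM,M\rangle_\Xi
 &\ge-2\lambda|M|_\Xi^2-\eps C_K\lambda\T .
\end{align*}
Insert \eqref{rotated} into \eqref{Lphi}, and use \eqref{critical},
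\eqref{M} and $|Z|_\Xi\le|Z^\perp|_\Xi+|ZV|_\Xi$. We obtain
\[
 \LL\log\phi=\frac{\LL\phi}\lambda-|Y|_\Xi^2
 \ge-|Y-Y_0|_\Xi^2-C_K|V|_\Xi^2-\eps\sqrt\T\,|Y|_\Xi
 -\frac{\mathcal E}\lambda .
\]
The vector $Y-Y_0+\nabla\Phi$ is a combination of $V$ and $JV$ with
coefficients bounded by $C_K$. Furthermore,
$\xi/2\le|V|_\Xi^2\le\lambda^{-2}|S|_\Xi^2$. Hence
\[
 \LL\log\phi\ge-3|\nabla\Phi|_\Xi^2-\frac{C_K}{\lambda^2}|S|_\Xi^2
 -\Bigl(C+\eps C_K+\frac{C_{K,\eps}}\lambda\Bigr)\T .
\]
Adding \eqref{Phi} and $K$ times \eqref{subsolution}, we conclude that
\[
 0\ge\Bigl(c-\frac{C_K}{\lambda^2}\Bigr)|S|_\Xi^2
 +\Bigl(K\varrho-C-\eps C_K-\frac{C_{K,\eps}}\lambda\Bigr)\T .
\]
Choose $K$ with $K\varrho\ge C+2$, and then $\eps$ with $\eps C_K\le1$.
The inequality now bounds $\lambda(x_0)$.
\end{proof}

\subsection{The continuity method}

\begin{proof}[Proof of Theorem~\ref{main}]
An admissible solution is in particular an admissible representative.
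Conversely, let $\underline\omega$ be admissible. We start and open the
path as in \cite[Section~4.4]{FM}. For $\tau=1/t$, the expression
\[
 \tau^{d-1}\bigl(P_x(\underline A_t+\chi^{-1}\ddc u)-b(t)\bigr)
\]
has mean zero, because $\Lambda$ is closed. By \ref{A2}, it is a
polynomial in $\tau$. Its value at $\tau=0$ is $c\Delta_\chi u+g$, with
$c>0$ constant and $g$ a smooth function of mean zero. The implicit
function theorem in H\"older spaces of mean-zero functions gives solutions
of \eqref{path} for all large $t$. They are admissible, since $A=tI+O(1)$,
and hence smooth. Fix such a parameter $t_1$.

At any admissible solution $\omega$, the linearization
$\phi\mapsto\ddc\phi\wedge(\Lambda\wedge e^\omega)^{[n-1]}$ is elliptic
and self-adjoint, and its kernel is $\mathbb R$. So the set of parameters
in $[0,t_1]$ with an admissible solution is open.

For closedness, put $F(x,t,Y)=\sup\{s:Y-sI\in\C_{P_x-b(t)}\}$. This
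function is concave in $Y$, and \eqref{path} is the equation $F(x,t,A)=0$.
By Proposition~\ref{C2} and \eqref{closure}, the triples $(x,t,A)$ stay in
a compact subset of $\{F=0\}$. By nondegeneracy, this set consists of
admissible matrices, and near it $F$ is smooth and uniformly elliptic. The
Evans--Krylov theorem \cite[Theorem~17.14]{GT} and the Schauder estimates
bound all derivatives of $u$. Limits of solutions are therefore smooth
admissible solutions, and the path reaches $t=0$.

If $u$ and $v$ both solve the equation at $t=0$, then $\LL(v-u)\ge0$ by
\eqref{stability}. The strong maximum principle shows that $v-u$ is
constant.
\end{proof}

\section{An equation without smooth solutions}\label{sec:counter}

The notation of this section is independent of that of Sections
\ref{sec:key} and \ref{sec:estimates}, and $\ddc=\sqrt{-1}\partial\bar\partial$.
Let $n$ be large, and put
\[
 q=31,\quad N=n-q,\quad k=n+1,\quad
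 \alpha=\frac{N+1}{n+1}<1,\quad a=(N-1)q-2k>0 .
\]
For $(z,w)\in\mathbb C^q\times\mathbb C^N$, write $Z=|z|^2$ and $W=|w|^2$.
For $\eps\ge0$, the polynomial
\[
 \psi=Z^{2k}W-\frac\eps2Z^kW^2+\frac{\eps^2}3W^3
\]
is plurisubharmonic in $w$, since $\psi_W\ge0$ and $(W\psi_W)_W\ge0$.

\begin{proposition}\label{local}
For large $n$ there are $\eps\ge0$, positive constants $c_1,f_1$, and a
continuous function $u$ on $\mathbb C^n$ with the following properties.
Outside the origin, $u$ is smooth and strictly plurisubharmonic, and
\begin{equation}\label{localequation}
 \det(u_{i\bar j})
 =c_1Z^a\tr\bigl(\psi_{w\bar w}\adj u_{w\bar w}\bigr)+f_1 .
\end{equation}
Moreover, $u(0,w)$ is a positive multiple of $|w|^{2\alpha}$. In
particular, $u$ is not $C^2$.
\end{proposition}

\subsection{Reduction to an ordinary differential equation}

We seek $u=Z^{N+1}U(\tau)$, where $\tau=\log(W/Z^k)$. A prime denotes
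$d/d\tau$. Put
\[
 x=\frac{U'}{\alpha U},\qquad y=1-x,\qquad
 h=e^\tau-\eps e^{2\tau}+\eps^2e^{3\tau},\qquad\ell=\frac{h'}h>0 .
\]
In the variables $s=\log Z$ and $t=\log W$,
\[
 u_s=k\alpha yu,\qquad u_t=\alpha xu,\qquad
 u_{ss}u_{tt}-u_{st}^2=k^2\alpha^3x'u^2 .
\]
So $u$ is strictly plurisubharmonic on $\{ZW\ne0\}$ if $U>0$, $0<x<1$ and
$x'>0$. We also have
\begin{align*}
 \det(u_{i\bar j})&=Z^{-q}W^{-N}u_s^{q-1}u_t^{N-1}(u_{ss}u_{tt}-u_{st}^2),\\
 \tr(\psi_{w\bar w}\adj u_{w\bar w})&=W^{-N}(\psi_tu_t^{N-1})_t .
\end{align*}
The exponents $k$ and $a$ make every term of \eqref{localequation}
invariant under $(Z,W)\mapsto(\sigma Z,\sigma^kW)$, so we may set $Z=1$.
Take $c_1=k^{q+1}\alpha^{q+2}/N$ and $f_1=\eta k^{q+1}\alpha^{n+1}/N$,
where $\eta\ge0$ is a parameter. Then \eqref{localequation} becomes
\begin{equation}\label{ode0}
 NU^ny^{q-1}x^{N-1}x'=\bigl(h(Ux)^{N-1}\bigr)'+\eta e^{N\tau}.
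\end{equation}
Equivalently, with $D=NU^{q+1}y^{q-1}x/h-N+1$,
\begin{equation}\label{ode}
 U'=\alpha xU,\qquad
 x'=\frac xD\Bigl(\ell+(N-1)\alpha x
 +\frac{\eta e^{N\tau}}{h(Ux)^{N-1}}\Bigr).
\end{equation}

In the variables $r=e^\tau$, $x/r$ and $(U-1)/r$, this is an autonomous
system that is smooth across $r=0$. It has an equilibrium
$(0,\beta,\alpha\beta)$, where $\beta\ge1$ solves
$N(\beta-1)=\eta\beta^{1-N}$. The linearization is triangular, with
eigenvalue $1$ for $r$ and two negative eigenvalues. The unstable manifold
gives a solution for which $U$ and $x$ are smooth functions of $r$ at
$r=0$, with
\[
 U=1+O(r),\qquad x=\beta r+O(r^2).
\]
It depends continuously on $(\eps,\eta)$. We continue it as long as $D>0$.
Then $x$ increases and stays below $1$. Either the solution is global, or
$D\to0$ at a finite time, in which case we say that it \emph{breaks down}.

\subsection{The shooting argument}

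\begin{lemma}\label{lem:ends}
Let $\eta=0$ and let $n$ be large. There is $\eps_1>0$ with the following
properties. For every $\eps\in[0,\eps_1]$, $x$ eventually exceeds $1/2$.
For $\eps=0$, the solution breaks down. For $\eps=\eps_1$, it is global
and $\lim x<1$.
\end{lemma}

\begin{proof}
Put
\[
 g=\frac{U^{q+1}y^qx}h-1,\quad\delta=1-\frac\ell\alpha,\quad
 m=1+(N-1)x,\quad\kappa=32x-1+\delta .
\]
Then $1+g>0$ and $yD=m+Ng$. Logarithmic differentiation of $1+g$ turns
\eqref{ode} into
\begin{equation}\label{xg}
 x'=\alpha xy\,\frac{m-\delta}{m+Ng},\qquad
 \frac{g'}{1+g}=\alpha\,\frac{N\kappa g+nx\delta}{m+Ng}.
\end{equation}
With $\sigma=\eps e^\tau$, we have
$\ell=1-\sigma(1-2\sigma)/(1-\sigma+\sigma^2)\in[\frac56,\frac72]$. Let
$\gamma=\alpha^{-1}-1=q/(N+1)$. For large $n$ we have $n\le2N$ and
\begin{equation}\label{delta}
 -3\le\delta\le\tfrac16,\qquad
 \delta\ge-\gamma\ \text{ if }\sigma\le\tfrac12,\qquad
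 \delta\ge\tfrac1{16}\ \text{ if }\tfrac18\le\sigma\le\tfrac14 .
\end{equation}

\smallskip
\emph{Step 1: a barrier.}
Let $b(x)=8xe^{4096x}$. We claim that $g>-\gamma b$ as long as $x\le1/2$
and $\sigma\le1/2$. This holds initially, since \eqref{xg} gives
$g/x\to-\gamma n/(n+1)$ as $\tau\to-\infty$. At a first contact point,
\[
 4096\,b<\frac{db}{dx}\le-\frac1\gamma\frac{dg}{dx}
 =\frac{(1+g)(N\kappa b-nx\delta/\gamma)}{xy(m-\delta)} .
\]
By \eqref{delta} and $b\ge8x$, the second factor of the numerator is at
most $Nb(32x-\frac12)$. So $x>1/64$. Since $1+g\le1$, $y\ge1/2$ and
$m-\delta\ge Nx$, the right side is at most $64b/x<4096\,b$. This
contradiction proves the claim.

In this range we thus have $Ng\ge-C_1x$, with $C_1$ independent of $n$.
For $N-1\ge C_1$ it follows that $m+Ng\ge1$, so there is no breakdown.
Since $\alpha(m-\delta)\le m$, it also follows that $x'\le x(1+C_1x)$.
Hence
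\begin{equation}\label{xbound}
 \frac x{1+C_1x}\le e^\tau .
\end{equation}

\smallskip
\emph{Step 2: the parameter $\eps=0$.}
Here $\delta=-\gamma$. By \eqref{xg}, $g$ stays negative, so
$x'\ge\alpha xy$. By Step~1, $x$ passes $1/2$. Suppose that the solution
is global, so that $x\to1$. For $x\ge1/2$ we have $\kappa\ge12$, and
\eqref{xg} gives $\frac d{dx}\log(1+g)\le6g/y$. Thus $g$ decreases to
$-1$, and then $1+g=O(y^2)$. This makes $D=N(1+g)/y-N+1$ negative, which
is impossible.

\smallskip
\emph{Step 3: the parameter $\eps_1$.}
Consider the set of $\eps\ge0$ for which $x$ reaches $1/2$ at a time when
$\sigma<1/8$. It is open in $[0,\infty)$ and contains $0$. By
\eqref{xbound}, it is bounded. Let $\eps_1$ be the least point of its
complement. By Step~1 and continuity, the solution for $\eps_1$ has
$x=1/2$ at the time $\tau_1$ when $\sigma=1/8$. For large $n$,
$g(\tau_1)\ge-C_1/N\ge-2^{-11}$.

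On $[\tau_1,\tau_1+\log2]$ we have $15\le\kappa\le32$ and
$x\delta\ge1/32$. Hence $N\kappa g+nx\delta\ge N\kappa(g+2^{-10})$. Since
$m+Ng\le N(1+g)$, equation \eqref{xg} gives
\[
 g'\ge14\,(g+2^{-10}) .
\]
So $g$ increases, the solution does not break down on this interval, and
$g(\tau_1+\log2)\ge1$. Whenever $g\ge1$ and $x\ge1/2$, we have
$N\kappa g+nx\delta\ge6Ng$. Therefore $g\ge1$ persists, and the solution
is global. Finally, $dg/dx\ge g^2/y$ from then on. So $\int dx/y$ is
finite, and $\lim x<1$.
\end{proof}

\begin{lemma}\label{lem:shoot}
For large $n$, there are $\eps\ge0$ and $\eta>0$ for which the solution is
global and $x\to1$.
\end{lemma}

\begin{proof}
We first note two openness properties. Breakdown at a value $x>1/2$ is an
open condition on $(\eps,\eta)$. To see this, take $x$ as the independent
variable. The system is then smooth across $D=0$, where
$d\tau/dx=dU/dx=0$. There $dD/dx$ has the sign of $\frac d{dx}(y^{q-1}x)$,
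which is negative. So $D$ changes sign.

Next, suppose that a solution with $\eta=0$ is global and that
$\frac12<x_1<\lim x<x_2<1$. For nearby parameters and large $\tau$, as
long as $x\le x_2$, we have $U\ge C^{-1}e^{\alpha x_1\tau}$. Since
$(q+1)\alpha x_1>3$, we then have $D\ge C^{-1}U^{q+1}/h$, and so
\[
 x'\le C\bigl(hU^{-q-1}+\eta e^{N\tau}U^{-n}\bigr).
\]
The first term decays exponentially. So does the second if
$x_1>x_*:=N/(n\alpha)$; note that $\frac12<x_*<1$. Hence being global with
$\lim x<1$ persists under small changes of $\eps$. If $\lim x>x_*$, it
also persists for small $\eta>0$.

For $\eta=0$, let $O_1\subset[0,\eps_1]$ be the set of parameters with
breakdown, and $O_2$ the set with a global solution and $\lim x<1$. These
sets are open and disjoint, and they are nonempty by Lemma~\ref{lem:ends}.
The set $O_3$ of parameters with $\sup x>x_*$ is open and contains all the
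remaining parameters. Some component of $O_3$ meets both $O_1$ and $O_2$.
Otherwise, adjoining to $O_1$ the components that meet it, and to $O_2$
all the others, would disconnect $[0,\eps_1]$.

We thus have a compact interval in $O_3$ with one endpoint in each of
$O_1$ and $O_2$. Fix $\eta>0$ small. On this interval we still have
$\sup x>x_*$, and both endpoints keep their types. The two arguments above
show that each type is again open in $\eps$. By connectedness, some
parameter has neither type.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Take the solution of Lemma~\ref{lem:shoot}. Since $U$ is smooth in
$e^\tau=W/Z^k$, the function $u$ is smooth on $\{Z\ne0\}$. It remains to
study $\tau\to\infty$. Write \eqref{ode0} as
\begin{equation}\label{ode1}
 Ny^{q-1}x'=\frac{h'+(N-1)h(\alpha x+x'/x)}{U^{q+1}}
 +\frac{\eta e^{N\tau}}{U^nx^{N-1}} .
\end{equation}
Since $x\to1$, the right side is at most $Ce^{-\tau/C}(1+x')$.
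Integration shows that $y$ decays exponentially. Hence
$V=e^{-\alpha\tau}U$ has a positive limit. Put $\zeta=e^{-\tau/k}$. Then
$e^{N\tau}U^{-n}=\zeta^qV^{-n}$. Each of $hU^{-q-1}$ and $h'U^{-q-1}$
equals $\zeta^{q+a}V^{-q-1}$ times a polynomial in $\zeta$. Integrating
\eqref{ode1} again, we find that $p=y/\zeta$ has a positive limit as
$\zeta\to0$.

We can now solve \eqref{ode1} for $y^{q-1}x'$. Regarding $V$ and $p$ as
functions of $\zeta\ge0$, we obtain
\[
 \frac{d\log V}{d\zeta}=k\alpha p,\qquad
 p(\zeta)^q=\frac{qk}{\zeta^q}\int_0^\zeta s^{q-1}
 \Bigl(\frac\eta NV(s)^{-n}+s\Psi\bigl(s,V(s),p(s)\bigr)\Bigr)ds,
\]
where $\Psi$ is smooth near $(0,V(0),p(0))$. Suppose that $p$ is $C^j$ up
to $\zeta=0$. Then $V$ is $C^{j+1}$, and so is the contribution of
$V^{-n}$ to $p^q$. For a $C^j$ function $F$, the function
$\zeta^{-q}\int_0^\zeta s^qF(s)\,ds$ has derivative
$F(\zeta)-q\int_0^1s^qF(s\zeta)\,ds$, so it is $C^{j+1}$ as well. Thus $p$
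is $C^{j+1}$. By induction, $V$ is smooth up to $\zeta=0$.

It follows that $u=W^\alpha V(ZW^{-1/k})$ is smooth outside the origin and
has the stated values on $\{z=0\}$. By continuity it is plurisubharmonic
and solves \eqref{localequation} there. Since
$\det(u_{i\bar j})\ge f_1>0$, it is strictly plurisubharmonic. Weighted
homogeneity gives continuity at the origin.
\end{proof}

\subsection{Passage to a torus}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $X=\mathbb C^n/(10\,\mathbb Z[\sqrt{-1}])^n$ and $\chi=\ddc(Z+W)$. On
$\{Z\le2,\ W\le4\}$, let $\widetilde\psi$ be a regularized maximum of
$\psi$ and $C_2(W-1)$. For large $C_2$, it equals $\psi$ where $W\le1/2$,
and $C_2(W-1)$ where $W\ge2$. Let $\vartheta(Z)\ge0$ be a cutoff function
supported in $\{Z<2\}$ and equal to $1$ on $\{Z\le1\}$. The form
\[
 \rho=c_1\vartheta Z^a\,\frac{(\ddc Z)^q}{q!}\wedge\ddc\widetilde\psi
\]
extends smoothly to $X$, with $C_2\,\ddc W$ as its last factor outside
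$\{W\le4\}$. It has top degree in $z$, and $\widetilde\psi$ is
plurisubharmonic in $w$. So $\rho$ is a closed strongly positive
$(32,32)$-form.

Let $Q_x$ be the operator defined by the form $1-\rho$. On
$\{Z+W<1/2\}$, equation \eqref{localequation} reads
$Q_x(A_{\ddc u})=f_1$. Apply Lemmas~\ref{lem:subtract} and \ref{lem:gap}
to the determinant. They show that, for each constant $b\ge0$, the
operator $Q_x-b$ is ideal with component $\{A>0:Q_x(A)>b\}$.

Take $\omega_0=C_3\chi$ with $C_3$ large. Then $C_3I\in\C_{Q_x-f_1}$ for
all $x$. On $\{Z+W<1/2\}$, form a regularized maximum of $u$ and
$C_3(Z+W-\frac18)$. It equals $u$ near the origin and the second function
near the boundary. Its $\ddc$, extended by $\omega_0$, is a positive
current
\[
 \omega_*=\omega_0+\ddc v_* .
\]
The potential $v_*$ is continuous on $X$ and smooth on $X\setminus\{0\}$,
and it is not $C^2$. The complex Hessian of a regularized maximum
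dominates a convex combination of the two Hessians. Hence $A_{\omega_*}$
lies in the closure of $\C_{Q_x-f_1}$ on $X\setminus\{0\}$. The function
\[
 f=Q_x(A_{\omega_*})\ge f_1
\]
equals $f_1$ near the origin, so it is smooth on $X$.

Now $P_x=Q_x-f(x)$, which gives (a). Admissibility does not involve $f$,
so $\omega_0$ is admissible. The Bedford--Taylor products of $\omega_*$ put
no mass at the origin, and their total masses are those of $\omega_0$
\cite{BT}. Since $\omega_*$ solves \eqref{badequation} on
$X\setminus\{0\}$, we obtain \eqref{compat}. This proves (b).

Suppose that $\omega_0+\ddc v$ is an admissible solution with $v\in C^2$.
On $X\setminus\{0\}$, both solutions take values in $\partial\C_{P_x}$. By
convexity, each of $\pm(v-v_*)$ is a subsolution there of a locally
uniformly elliptic linear equation. If $v-v_*$ were nonconstant, the
strong maximum principle would place both its maximum and its minimum at
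the origin, which is absurd. So $v-v_*$ is constant and $v_*$ is $C^2$.
This contradiction proves (c).
\end{proof}

\section{Examples}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:quotient}]
Lemma~\ref{lem:subtract} gives \ref{A1}, and \ref{A2} is clear. We verify
\ref{A3} with $l=d-k$. Let $\codim H\le l$, and put $m=d-\codim H\ge k$.
The case $m=1$ is trivial, so assume $m\ge2$. Up to a positive factor,
\[
 P_{x,H}=\sigma_m\,(1-g-g_1),\qquad g=c'\,\frac{\sigma_{m-k}}{\sigma_m},
\]
on $\C_{\sigma_m}$, with $c'>0$. By Lemma~\ref{lem:subtract}, $g$ is
log-convex, and $g_1$ is nonnegative, convex and nonincreasing.
Maclaurin's inequality gives $g\ge C^{-1}\sigma_m^{-k/m}$. So the closure
of the component of $P_{x,H}$ lies in $\C_{\sigma_m}$.

Each level set of $g$ is the boundary of the component of an operator
$\sigma_m-c''\sigma_{m-k}$ with $c''>0$. On the diagonal, its largest root
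is simple. It is therefore nondegenerate, by the remark after
Lemma~\ref{lem:gap}. Hence $\partial g<0$, and $\partial^2g$ is positive
definite on $\ker\partial g$. Log-convexity gives
$\partial^2g[B,B]\ge(\partial_Bg)^2/g$, so $\partial^2g$ is positive
definite in all directions. Thus $g+g_1$ has negative definite
differential and positive definite Hessian, and $P_{x,H}$ is nondegenerate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
Lemma~\ref{lem:subtract} gives \ref{A1}, and the leading coefficient is
unchanged. Take $l=d-1$, and let $m=d-\codim H\ge1$. By the same lemma,
the restriction of $\Lambda\wedge(1-\sum_{j<m}\rho^{[j]})$ to $H$ defines
an ideal operator. The term $\rho^{[m]}$ subtracts from it the positive
constant given by $\Lambda^{[n-d]}\wedge\rho^{[m]}|_H$, and the higher
terms vanish on $H$. Lemma~\ref{lem:gap} now gives \ref{A3}. For the
density statement, take $\rho=\eps\sum_j\chi^j$ and let $\eps\downarrow0$.
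\end{proof}

\begin{example}[Perturbed deformed Hermitian--Yang--Mills equations]
For $0<\theta<\pi$, the form $\Lambda_\theta=\cos\chi-\cot\theta\sin\chi$
defines the supercritical equation
\[
 \operatorname{Re}(\omega+\sqrt{-1}\chi)^n
 =\cot\theta\,\operatorname{Im}(\omega+\sqrt{-1}\chi)^n .
\]
Its diagonal polynomial has $n$ simple real roots. For small $\eps>0$, the
same is true of the spectral form
$\Lambda_0=\Lambda_\theta\wedge(1-\eps\sum_{j\ge1}\chi^j)^{-1}$. So
$\Lambda_0$ satisfies \ref{A1}, by Theorem~\ref{polarization}.

Let $\Lambda$ be any smooth closed form with $\Lambda^{[0]}=1$ that is
sufficiently $C^0$-close to $\Lambda_\theta$. Then
$\rho=1-\Lambda_0^{-1}\wedge\Lambda$ is closed and close to
$\eps\sum_j\chi^j$. Since $\chi^j$ is an interior point of the strongly
positive cone, Corollary~\ref{cor:dense} applies to
$\Lambda=\Lambda_0\wedge(1-\rho)$. Thus Theorem~\ref{main} holds for all
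such $\Lambda$. The size of the neighborhood depends only on $n$ and
$\theta$; it does not depend on $[\omega_0]$ or on the derivatives of
$\Lambda$.
\end{example}

\end{document}
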